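\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short proof of eigenvalue confinement\\ for random simplicial complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the eigenvalue confinement theorem of Knowles and Rosenthal for the adjacency operator of the Linial-Meshulam complex $X(d,n,p)$. It works for $np(1-p)\gg\log n$, and needs neither an enumeration of walks nor a comparison with a Gaussian matrix. We let the centered adjacency matrix act on random vectors of low degree in the underlying Bernoulli variables, and estimate this action by the Cauchy-Schwarz inequality. The same estimate also leads to the semicircle law, and so to the asymptotics of the spectral gap.
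\end{abstract}

\section{Introduction}

If the Erd\H{o}s-R\'enyi graph $G(n,p)$ is not too sparse, its adjacency matrix has one eigenvalue near $np$, and all others have modulus at most $(2+o(1))\sqrt{np(1-p)}$. This goes back to F\"uredi and Koml\'os \cite{FK81}, who estimated high moments by counting closed walks.

The \emph{Linial-Meshulam model} $X(d,n,p)$ \cite{LM06,MW09} is the analog of $G(n,p)$ in dimension $d$. It has $n$ vertices and all cells of dimension less than $d$, and its $d$-cells are present independently with probability $p$. Its adjacency operator $A$ is a signed matrix indexed by the $(d-1)$-cells. One $d$-cell controls $d(d+1)$ entries, and for $d\geq2$ this dependence makes walks hard to count.

Let us describe the result informally. Write
\[
q:=p(1-p),\qquad N:=\binom nd,
\]
and let $\lambda_1\leq\dots\leq\lambda_N$ be the eigenvalues of $A$. If $d$ is fixed and $nq\gg\log n$, then with high probability
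\begin{equation}\label{eq:sketch}
\lambda_i\in
\begin{cases}
\sqrt{dnq}\,[-2-o(1),2+o(1)] & \text{if } i\leq\binom{n-1}{d},\\
np+[-7d,7d] & \text{if } i>\binom{n-1}{d} \text{ and } q\log n\ll1.
\end{cases}
\end{equation}
The precise statement is Theorem \ref{thm:main}.

Gundert and Wagner \cite{GW16} located both groups of eigenvalues up to $O(\sqrt{np})$. The sharp form \eqref{eq:sketch} is due to Knowles and Rosenthal \cite{KR17}, who assume $nq\gg\log^4n$ and, for the second line, $q\log^6n\ll1$. They use two F\"uredi-Koml\'os-type enumerations of simplicial walks. Leibzirer and Rosenthal \cite{LR22} treat $nq\gg\log n$ by combining the norm bound of \cite{KR17} with a further combinatorial argument modeled on \cite{LvHY18}. See Remark \ref{rem:signs} for a difficulty with these two arguments when $d\geq5$. For $nq\gg\log^4n$, the first line of \eqref{eq:sketch} can also be reached through general theory: one passes to a Gaussian matrix by the universality theorem of Brailovskaya and van Handel \cite{BvH24}, and then applies a sharp Gaussian bound from \cite{BBvH23} or \cite{BKNPW26}. Our proof uses none of these results.

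We finish with an outline of the proof and its sources. Put $B:=A-\E A$. The random vector $B^je_\sigma$, where $e_\sigma$ is a coordinate vector, is a polynomial of degree at most $j$ in the indicators of the $d$-cells. To bound $\E\tr B^{2k}$ it is therefore enough to bound multiplication by $B$ on polynomials of degree less than $k$. In the Fourier basis, this multiplication has a part that raises the degree, a part that lowers it, and a part that preserves it. The first two are adjoint to each other and have norm at most $\sqrt{dnq}+O(\sqrt k)$, while the third has norm $O(\sqrt k)$. This gives the edge $2\sqrt{dnq}$.

The method is not new. The closest earlier work is that of Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang \cite{BKNPW26}, who bound Gaussian matrices by restricting creation and annihilation operators to Hermite polynomials of low degree. They treat general independent sums through universality, and announce an operator approach to such sums. Heidary \cite{Hei26} applied an operator representation to sparse subspace embeddings. The splitting into creation and annihilation parts is classical for free variables \cite{HP93}, and the three-term splitting for scalar variables \cite{AB98}. The reduction of \eqref{eq:sketch} to two norm bounds follows \cite{KR17}. What we add is a direct treatment of the Bernoulli model, in which each of the two norm bounds takes a few lines (Section \ref{sec:moments}).

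\section{Results}

Fix $d\geq2$, and let $n\geq d+1$ and $p\in[0,1]$. A \emph{$j$-cell} is a subset of $\{1,\dots,n\}$ with $j+1$ elements. Let $(\chi_\tau)$ be independent Bernoulli-$p$ variables indexed by the $d$-cells, with $\chi_\tau=1$ meaning that $\tau$ belongs to $X(d,n,p)$.

We orient each cell by the increasing order of its vertices. This identifies the $(d-1)$-forms with $\R^N$, whose standard basis $(e_\sigma)$ is indexed by the $(d-1)$-cells. For a $d$-cell $\tau=\{v_0<\dots<v_d\}$, define
\[
\partial_\tau:=\sum_{i=0}^d(-1)^ie_{\tau\setminus\{v_i\}},\qquad
I_\tau:=\sum_{\sigma\subset\tau}e_\sigma e_\sigma^\top,\qquad
A_\tau:=I_\tau-\partial_\tau\partial_\tau^\top .
\]
The $(\sigma,\sigma')$ entry of $A_\tau$ vanishes unless $\sigma\cup\sigma'=\tau$. In that case it equals $1$ if the two faces carry opposite signs in the boundary $\partial_\tau$, and $-1$ otherwise. The adjacency operator of \cite{GW16,KR17} is
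\[
A:=\sum_\tau\chi_\tau A_\tau .
\]

\begin{thm}[Eigenvalue confinement]\label{thm:main}
There is a constant $C$, depending only on $d$, with the following property. For each $D>0$, both statements below hold on an event of probability at least $1-n^{-D}$.
\begin{enumerate}
\item If $\xi>0$ and $nq\geq\frac{C(1+D)}{\min\{\xi^3,1\}}\log n$, then
\[
|\lambda_i|\leq(2+\xi)\sqrt{dnq}\qquad\text{for all } i\leq\tbinom{n-1}{d}.
\]
\item If $nq\geq C(1+D)\log n$, then
\[
|\lambda_i-np|\leq 6d+\sqrt{C(1+D)\,q\log n}\qquad\text{for all } i>\tbinom{n-1}{d}.
\]
In particular, if also $q\log n\leq\frac1{C(1+D)}$, then these $\binom{n-1}{d-1}$ eigenvalues lie in $np+[-7d,7d]$.
\end{enumerate}
\end{thm}

\begin{rem}
Theorem \ref{thm:main} contains \cite[Theorem 2.1 and Remark 2.2]{KR17}. The hypotheses there have $(1+D)^4\log^4n$ in place of $(1+D)\log n$ and $\xi^6$ in place of $\xi^3$, and the last condition reads $q\log^6n\leq C^{-1}(1+D)^{-6}$. They imply ours because $\log n\geq1$.
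\end{rem}

Theorem \ref{thm:main} bounds the spectral gap from below. The matching upper bound comes from the semicircle law of \cite{KR17}. We reprove it in Section \ref{sec:semicircle}, which is not needed for Theorem \ref{thm:main}. In the next two statements $p=p(n)$, and the complexes for different $n$ may be coupled arbitrarily.

\begin{thm}[Semicircle law]\label{thm:semicircle}
If $nq\to\infty$, then almost surely the empirical spectral measure of $(dnq)^{-1/2}A$ converges weakly to $\nu(\mathrm dx):=\frac1{2\pi}\sqrt{(4-x^2)_+}\,\mathrm dx$.
\end{thm}

\begin{cor}[Spectral gap]\label{cor:gap}
If $nq/\log n\to\infty$, then almost surely
\[
\lambda_{\binom{n-1}{d}+1}-\lambda_{\binom{n-1}{d}}=np-2\sqrt{dnq}\,(1+o(1)).
\]
\end{cor}

\paragraph{Conventions.}
The letter $\sigma$ stands for a $(d-1)$-cell, $\tau$ for a $d$-cell, and $S,T$ for sets of $d$-cells. We write $S\cup\tau$ and $S\setminus\tau$ for $S\cup\{\tau\}$ and $S\setminus\{\tau\}$. A vector $u\in\R^N$ has coordinates $u(\sigma)$ and Euclidean norm $|u|$. For matrices, $\|\cdot\|$ is the operator norm and $\preceq$ is the positive semidefinite order. We assume $0<p<1$, since otherwise the results are vacuous, and we abbreviate
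\[
r:=d(d+1).
\]

\section{Bounding the norms of $B$ and $PBP$}

We study the matrices
\[
B:=\sum_\tau(\chi_\tau-p)A_\tau,\qquad P:=I-\frac1n\sum_\tau\partial_\tau\partial_\tau^\top .
\]
The facts about the complete complex that we need are standard (compare \cite{GW16}), and we include their proof.

\begin{lem}\label{lem:P}
The matrix $P$ is an orthogonal projection of rank $\binom{n-1}{d-1}$, its diagonal entries equal $d/n$, and $P\partial_\tau=0$ for all $\tau$. Moreover,
\begin{equation}\label{eq:sums}
\sum_\tau A_\tau=nP-dI,\qquad\sum_\tau A_\tau^2\preceq dn\,I.
\end{equation}
\end{lem}

\begin{proof}
Let $\Delta:=\sum_\tau\partial_\tau\partial_\tau^\top$, so that $\Delta\partial_\tau=\sum_{\tau'}\langle\partial_{\tau'},\partial_\tau\rangle\partial_{\tau'}$. The term $\tau'=\tau$ is $(d+1)\partial_\tau$. Every other nonzero term has $\tau'\subset\tau\cup\{v\}$ for exactly one vertex $v\notin\tau$, and does not depend on the orientation of $\tau'$. Given $v$, orient the $d$-faces of $\tau\cup\{v\}$ as the boundary of this simplex, in such a way that $\tau$ keeps its orientation. Their boundary vectors then sum to zero, and distinct ones have inner product $-1$. So each of the $n-d-1$ vertices $v$ contributes $\partial_\tau$, and $\Delta\partial_\tau=n\partial_\tau$.

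It follows that $\Delta^2=n\Delta$, so $P$ is an orthogonal projection with $P\partial_\tau=0$. Each $\sigma$ lies in $n-d$ cells $\tau$. Hence $P_{\sigma\sigma}=d/n$, the rank of $P$ is $\tr P=\binom{n-1}{d-1}$, and $\sum_\tau A_\tau=(n-d)I-\Delta=nP-dI$. Finally, $A_\tau^2=I_\tau+(d-1)\partial_\tau\partial_\tau^\top$, which gives $\sum_\tau A_\tau^2=(n-d)I+(d-1)\Delta\preceq dn\,I$.
\end{proof}

The goal of this section is the following pair of bounds.

\begin{thm}\label{thm:norm}
There is a constant $C_1\geq1$, depending only on $d$, such that the following holds. Let $D>0$ and $\ell:=(1+D)\log n$, and suppose that $\theta:=(\ell/(nq))^{1/3}\leq1$. Then, with probability at least $1-n^{-D}$,
\begin{equation}\label{eq:norm}
\|B\|+d\leq(2+C_1\theta)\sqrt{dnq}\qquad\text{and}\qquad\|PBP\|\leq C_1\sqrt{q\ell}.
\end{equation}
\end{thm}

We first deduce it from a moment estimate, which is proved in Section \ref{sec:moments}.

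\begin{prop}\label{prop:moments}
For every integer $k\geq1$,
\begin{align}
\E\tr B^{2k}&\leq N\bigl(2\sqrt{dnq}+2\sqrt{rk}\bigr)^{2k},\label{eq:momB}\\
\E\tr(PBP)^{2k}&\leq N\bigl(2\sqrt{qrk}+rk/n\bigr)^{2k}.\label{eq:momP}
\end{align}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:norm} assuming Proposition \ref{prop:moments}]
If a symmetric random matrix $M$ satisfies $\E\tr M^{2k}\leq N\Lambda^{2k}$, then by Markov's inequality $\|M\|\leq e^{d\ell/k}\Lambda$ outside an event of probability at most $Ne^{-2d\ell}\leq n^{-D}/2$. We use this twice, keeping in mind that $\ell\geq1$.

For $B$ take $k=\lceil\ell/\theta\rceil$. Since $1\leq\ell/\theta=\theta^2nq$, we have $k\leq2\theta^2nq$ and $d\leq d\theta\sqrt{nq}$. Thus
\[
\|B\|+d\leq e^{d\theta}\bigl(2\sqrt{dnq}+2\theta\sqrt{2rnq}\bigr)+d\theta\sqrt{nq}\leq(2+C_1\theta)\sqrt{dnq}.
\]
For $PBP$ take $k=\lceil\ell\rceil\leq2\ell$. Since $\ell/n\leq\min\{q,\ell\}\leq\sqrt{q\ell}$, we get
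\[
\|PBP\|\leq e^d\bigl(2\sqrt{2rq\ell}+2r\ell/n\bigr)\leq C_1\sqrt{q\ell}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:moments}}\label{sec:moments}

Both matrices have the form $M=\sum_\tau(\chi_\tau-p)M_\tau$ with deterministic symmetric $N\times N$ matrices $M_\tau$. We begin with a general matrix of this form.

The products $\phi_S:=\prod_{\tau\in S}q^{-1/2}(\chi_\tau-p)$ are an orthonormal basis for the functions of $(\chi_\tau)$. So every $\R^N$-valued function $f$ of $(\chi_\tau)$ has a unique expansion
\[
f=\sum_Sf_S\,\phi_S,\qquad f_S\in\R^N,\qquad\|f\|_2^2:=\E|f|^2=\sum_S|f_S|^2 .
\]
Let $\cH_k$ be the space of those $f$ that have degree less than $k$, meaning that $f_S=0$ whenever $|S|\geq k$. The identity $(\chi_\tau-p)^2=q+(1-2p)(\chi_\tau-p)$ gives
\[
(\chi_\tau-p)\phi_S=
\begin{cases}
\sqrt q\,\phi_{S\cup\tau}&\text{if }\tau\notin S,\\
\sqrt q\,\phi_{S\setminus\tau}+(1-2p)\phi_S&\text{if }\tau\in S.
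\end{cases}
\]
Therefore
\begin{equation}\label{eq:split}
Mf=\sqrt q\,Uf+\sqrt q\,U^*f+(1-2p)Wf,
\end{equation}
where
\[
(Uf)_S:=\sum_{\tau\in S}M_\tau f_{S\setminus\tau},\qquad
(U^*f)_S=\sum_{\tau\notin S}M_\tau f_{S\cup\tau},\qquad
(Wf)_S:=\sum_{\tau\in S}M_\tau f_S .
\]
Here $U^*$ is the adjoint of $U$ for the inner product $\E\langle f,g\rangle$.

\begin{lem}\label{lem:degree}
Suppose that $\|Uf\|_2\leq a\|f\|_2$ and $\|Wf\|_2\leq b\|f\|_2$ for all $f\in\cH_k$. Then also $\|U^*f\|_2\leq a\|f\|_2$ for all $f\in\cH_k$, and
\[
\E\tr M^{2k}\leq N(2\sqrt q\,a+b)^{2k}.
\]
\end{lem}

\begin{proof}
Let $f\in\cH_k$. Then $U^*f\in\cH_k$, so $\|U^*f\|_2^2=\E\langle f,UU^*f\rangle\leq a\|f\|_2\|U^*f\|_2$. This is the first claim, and \eqref{eq:split} now gives $\|Mf\|_2\leq(2\sqrt q\,a+b)\|f\|_2$. Since $M$ raises the degree by at most one, we may apply this in turn to $f=e_\sigma,Me_\sigma,\dots,M^{k-1}e_\sigma$. We conclude using $\E\tr M^{2k}=\sum_\sigma\|M^ke_\sigma\|_2^2$.
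\end{proof}

It remains to find $a$ and $b$ in our two cases.

\begin{proof}[Proof of \eqref{eq:momB}]
Take $M_\tau=A_\tau$. Each $A_\tau$ has $r$ nonzero entries, all equal to $\pm1$, and different cells $\tau$ occupy different entries. This has two consequences. First, $\sum_{\tau\in S}A_\tau$ has Hilbert-Schmidt norm $\sqrt{r|S|}$, so we may take $b=\sqrt{rk}$. Second, for all $\sigma$ and $u\in\R^N$,
\begin{equation}\label{eq:row}
\sum_\tau(A_\tau u)(\sigma)^2\leq d\,|u|^2 .
\end{equation}
Indeed, $(A_\tau u)(\sigma)$ vanishes unless $\sigma\subset\tau$, in which case it is a signed sum of $d$ coordinates of $u$, and different $\tau$ use different coordinates.

Let $\deg_S(\sigma)$ be the number of cells of $S$ that contain $\sigma$. Only these cells $\tau$ contribute to $(Uf)_S(\sigma)$, and for each of them $\deg_S(\sigma)=1+\deg_{S\setminus\tau}(\sigma)$. By Cauchy-Schwarz,
\[
(Uf)_S(\sigma)^2\leq\sum_{\tau\in S}\bigl(1+\deg_{S\setminus\tau}(\sigma)\bigr)\,(A_\tau f_{S\setminus\tau})(\sigma)^2 .
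\]
Sum over $S$ and $\sigma$, put $T=S\setminus\tau$, and drop the restriction $\tau\notin T$. This yields
\[
\|Uf\|_2^2\leq\sum_T\Bigl(\sum_\tau|A_\tau f_T|^2+\sum_\sigma\deg_T(\sigma)\sum_\tau(A_\tau f_T)(\sigma)^2\Bigr)
\leq\sum_T\bigl(dn+r|T|\bigr)|f_T|^2,
\]
where the last step uses \eqref{eq:sums}, \eqref{eq:row} and $\sum_\sigma\deg_T(\sigma)=(d+1)|T|$. Hence Lemma \ref{lem:degree} applies with
\begin{equation}\label{eq:ab}
a=\sqrt{dn+rk},\qquad b=\sqrt{rk}.
\end{equation}
As $2\sqrt q\leq1$, we have $2\sqrt q\,a+b\leq2\sqrt{dnq}+2\sqrt{rk}$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:momP}]
Take $M_\tau=PA_\tau P$. By Lemma \ref{lem:P} this equals $PI_\tau P$, which is positive semidefinite with trace $(d+1)d/n=r/n$. So $\|M_\tau\|\leq r/n$, and we may take $b=rk/n$. Moreover,
\[
\sum_\tau M_\tau^2\preceq\frac rn\sum_\tau M_\tau=\frac rn\,(n-d)P\preceq rI .
\]
For $f\in\cH_k$, the sum defining $(Uf)_S$ has at most $k$ nonzero terms. By Cauchy-Schwarz,
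\[
\|Uf\|_2^2\leq k\sum_T\sum_\tau|M_\tau f_T|^2\leq rk\,\|f\|_2^2 .
\]
Hence Lemma \ref{lem:degree} applies with $a=\sqrt{rk}$.
\end{proof}

\begin{rem}[The role of the signs]\label{rem:signs}
The signs of the entries enter \eqref{eq:momB} only through the bound on $\sum_\tau A_\tau^2$, and they cannot be ignored. Let $\widetilde B$ be defined like $B$, with every entry of each $A_\tau$ replaced by its absolute value. The all-ones vector $\mathbf 1$ satisfies $(\widetilde B\mathbf 1)(\sigma)=d\sum_{\tau\supset\sigma}(\chi_\tau-p)$, so that
\[
\E\|\widetilde B\|^2\geq N^{-1}\,\E|\widetilde B\mathbf 1|^2=d^2(n-d)q .
\]
For $d\geq5$ we have $d^2>4d$, so an argument that applies equally to $\widetilde B$ cannot give the edge $2\sqrt{dnq}$. In the arXiv versions of those papers, \cite[Section 5]{KR17} bounds the sign of each walk by one, and \cite{LR22} asserts its norm bounds for $\widetilde B$ as well. These steps therefore appear to need correction for $d\geq5$; we have not compared the journal versions. The confinement theorem itself holds for all $d\geq2$, as we now show.
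\end{rem}

\section{Proof of Theorem \ref{thm:main}}

Take $C:=\max\{180d,(5C_1)^3\}$, and let $\ell$ and $\theta$ be as in Theorem \ref{thm:norm}. We may assume $nq\geq C\ell$, since both parts require it. Then $C_1\theta\leq1/5$. We work on the event \eqref{eq:norm} and write $\beta:=\|B\|$ and $\varepsilon:=\|PBP\|$. By \eqref{eq:sums},
\begin{equation}\label{eq:decomp}
A+dp\,I=B+np\,P .
\end{equation}

\begin{proof}[Proof of part (1)]
The $\binom{n-1}{d}$ smallest eigenvalues of $npP$ are zero. By Weyl's inequality and \eqref{eq:norm}, for $i\leq\binom{n-1}{d}$ we have
\[
|\lambda_i|\leq\beta+dp\leq(2+C_1\theta)\sqrt{dnq}.
\]
The hypothesis of part (1) gives $\theta\leq C^{-1/3}\xi$, and so $C_1\theta\leq\xi$.
\end{proof}

\begin{proof}[Proof of part (2)]
On the range of $P$, which has dimension $\binom{n-1}{d-1}$, the quadratic form of \eqref{eq:decomp} is at least $(np-\varepsilon)|u|^2$. By the min-max principle, $\lambda_i+dp\geq np-\varepsilon$ for $i>\binom{n-1}{d}$.

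For the upper bound, note that $\beta^2\leq(11/5)^2dnq\leq5dnp$ and $np\geq180d$. Hence $\beta\leq np/6$ and $\beta^2/(np-\beta)\leq6d$. For a unit vector $u$, put $x:=|Pu|$ and $y:=|u-Pu|$, so that $x^2+y^2=1$. Using $2\beta xy\leq\frac{\beta^2}{np-\beta}x^2+(np-\beta)y^2$, we find
\[
\langle u,(B+npP)u\rangle\leq(np+\varepsilon)x^2+2\beta xy+\beta y^2\leq(np+\varepsilon+6d)x^2+np\,y^2\leq np+\varepsilon+6d .
\]
Thus $-d-\varepsilon\leq\lambda_i-np\leq6d+\varepsilon$ for $i>\binom{n-1}{d}$. Finally $\varepsilon\leq C_1\sqrt{q\ell}\leq\sqrt{Cq\ell}$, which is at most $1$ when $q\ell\leq1/C$.
\end{proof}

\section{Semicircle law and spectral gap}\label{sec:semicircle}

\begin{proof}[Proof of Theorem \ref{thm:semicircle}]
Let $H:=(dnq)^{-1/2}B$, with empirical spectral measure $L_H$. By \eqref{eq:decomp}, the matrix $(dnq)^{-1/2}A$ differs from $H$ by a vanishing multiple of the identity and a matrix of rank $dN/n=o(N)$. By interlacing, it suffices to treat $H$.

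Take $M_\tau=A_\tau$ in \eqref{eq:split}, and set $c:=(dn)^{-1/2}U$. By \eqref{eq:ab} and Lemma \ref{lem:degree}, on each fixed $\cH_k$ the operators $c$ and $c^*$ have norm at most $1+o(1)$, and $H-c-c^*$ has norm $o(1)$. Fix $\sigma$ and put $h_j:=c^je_\sigma$ and $h_{-1}:=0$. All errors below are uniform in $\sigma$.

We claim that $\|h_j\|_2\to1$ for fixed $j$. Only the lower bound needs proof. The coordinate $(U^je_\sigma)_S(\sigma')$ is a sum of signs, one for each walk $\sigma=\sigma_0,\dots,\sigma_j=\sigma'$ whose steps $\tau_i=\sigma_{i-1}\cup\sigma_i$ list the cells of $S$ without repetition. Call a walk \emph{fresh} if every step brings in a vertex not seen before. Equivalently, the cells of $S$ cover $d+j$ vertices. For large $n$ there are at least $d^j(n-d-j)^j$ fresh walks. A fresh walk is determined by $(S,\sigma')$. Indeed, each step after the first contains its own new vertex and that of the preceding step. So $\tau_i$ is the only cell of $S$ with exactly one vertex outside $\sigma\cup\tau_1\cup\dots\cup\tau_{i-1}$, and $\sigma_i=\tau_i\cap\tau_{i+1}$ for $0<i<j$. Each fresh walk therefore produces its own coordinate $\pm1$, which proves the claim.

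It follows that
\[
\|c^*h_{j+1}-h_j\|_2^2=\|c^*h_{j+1}\|_2^2-2\|h_{j+1}\|_2^2+\|h_j\|_2^2\leq o(1).
\]
Since also $c^*h_0=0$, we obtain $\|Hh_j-h_{j+1}-h_{j-1}\|_2\to0$ for every $j\geq0$. We iterate this, using that $H$ is bounded on each $\cH_k$ uniformly in $n$ and that $h_0$ is orthogonal to $h_j$ for $j\geq1$. We find that $\E(H^m)_{\sigma\sigma}=\E\langle h_0,H^mh_0\rangle$ converges to the number of Dyck paths of length $m$, which is the $m$-th moment of $\nu$. Hence $\E L_H\to\nu$ weakly.

Let $g$ be bounded and $1$-Lipschitz, and put $F:=\int g\,\mathrm dL_H$. Lidskii's inequality states that $\sum_i|\lambda_i(M)-\lambda_i(M')|\leq\tr|M-M'|$ for symmetric $M,M'$. Since $\tr|A_\tau|=2d$, flipping one $\chi_\tau$ changes $F$ by at most $\delta:=2d/(N\sqrt{dnq})$. The Efron-Stein inequality then gives
\[
\operatorname{Var}F\leq q\sum_\tau\E\bigl(F|_{\chi_\tau=1}-F|_{\chi_\tau=0}\bigr)^2\leq q\binom n{d+1}\delta^2\leq\frac4N,
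\]
which is summable in $n$ because $d\geq2$. Chebyshev's inequality and the Borel-Cantelli lemma, applied to a countable convergence-determining family of functions $g$, complete the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gap}]
By Theorem \ref{thm:main} with $D=2$ and the Borel-Cantelli lemma, almost surely
\[
\lambda_{\binom{n-1}{d}+1}=np+o(\sqrt{nq})\qquad\text{and}\qquad\lambda_{\binom{n-1}{d}}\leq(2+o(1))\sqrt{dnq}.
\]
By Theorem \ref{thm:semicircle}, for each $\xi>0$ a positive fraction of the eigenvalues eventually exceeds $(2-\xi)\sqrt{dnq}$. Only a fraction $d/n$ of the indices exceeds $\binom{n-1}{d}$, so $\lambda_{\binom{n-1}{d}}\geq(2-o(1))\sqrt{dnq}$.
\end{proof}

\end{document}
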